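# Lotteries Escape Cannibalization: Efficient Correlation-Robust Mechanisms for a Unit-Demand Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers $n$ items to a unit-demand buyer, knows only the marginal distribution of each item's value, and is judged by her revenue under the worst correlation. Babaioff, Feldman, Gonczarowski, Lucier and Talgam-Cohen showed that the best item pricing in this model is NP-hard to approximate within $n^{1/2-\delta}$. We show that lotteries bypass this barrier. When values have any fixed number of significant digits, we give an exactly truthful polynomial-time mechanism that guarantees an $\Omega(1/\log n)$ fraction of the robust revenue of the best pricing. On the instances of the hardness proof the fraction is constant. For arbitrary marginals, the logarithmic guarantee holds against pricings that must tolerate a fixed percentage error in the values. The mechanism implements a solution of a semidefinite relaxation directly, without rounding it. We also show that for regular marginals, lotteries can beat every pricing by a factor of $(\log n)^{1-o(1)}$.

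## 1 Introduction

A seller of several items can often estimate the demand for each item well while knowing little about how the values are correlated. Carroll [4] proposed to evaluate her mechanism by its lowest expected revenue over all joint distributions with the known marginals. For an additive buyer, he proved that selling each item at its monopoly price is optimal. Gravin and Lu [11] asked whether the problem remains tractable for a unit-demand buyer.

Babaioff et al. [1] studied that question for item pricings, which are the deterministic mechanisms of this setting. The obstacle is *cannibalization*: the adversary can make a cheap item attractive exactly when an expensive item would otherwise sell. They showed that choosing items that do not cannibalize one another encodes the independent set problem. Consequently, it is NP-hard to find prices whose guarantee is within $n^{1/2-\delta}$ of the best pricing's guarantee $R^*$. They obtained a constant factor for marginals with monotone hazard rate. For general marginals, the best published ratio that we know of is $n$, achieved by selling a single item.

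Their theorem shows that good prices are hard to find. We ask whether the corresponding revenue is also hard to earn. Our main result is that it is not.

**Theorem 1.1** (See Theorem 4.1). *Suppose that all values are given to a fixed number of significant digits. There is a truthful polynomial-time lottery mechanism that earns $\Omega(R^*/\log n)$ under every correlation. On the hard instances of [1], such a mechanism earns $\Omega(R^*)$.*

The theorem places no restriction on the range of the values or on their probabilities. It is consistent with the hardness result because the mechanism may earn far more than $R^*$, so its revenue does not provide an estimate of $R^*$.

The precision assumption can be moved into the benchmark. Let $R^*_\varepsilon$ be the best guarantee of a pricing when the adversary may also lower each value by a factor of up to $1+\varepsilon$.

**Theorem 1.2** (See Theorem 4.1 and Corollary 4.2). *For arbitrary explicit marginals, a truthful polynomial-time mechanism earns $\Omega(\varepsilon^3/\log n)\cdot R^*_\varepsilon$ under every correlation. Against $R^*$ itself, a ratio of $O(n^{3/4}\log^{1/4}n)$ is achievable on every instance.*

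For intuition, consider the instances of [1]. The items are the vertices of a graph, and when item $i$ is valuable, the adversary makes some of its cheaper neighbors equally valuable. Let $\omega$ be the clique number. Sell a $1/\omega$ chance of each item, and let the buyer combine such shares only when their items form a clique. A buyer who values $i$ and some of its neighbors can add $i$ to any clique of those neighbors, so she buys the share of $i$. The revenue is of order $n/\omega$, however small the independent sets are.

That menu requires the buyer to solve a clique problem. We replace it using a semidefinite program in the spirit of the Lovász theta function, whose solutions resemble the first two moments of a random pricing. In general no random pricing has these moments. Our main technical result (Theorem 4.3) is that every solution can nevertheless be implemented by a truthful mechanism, in which the buyer's choice is a convex quadratic program.

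The method also bears on the question left open in [1]. It asks for efficiently computable prices that are within a constant factor of optimal for regular marginals, if only among pricings. We show that the restriction to pricings is necessary, regardless of computation.

**Theorem 1.3** (See Theorem 5.1). *There are regular marginals for which a lottery mechanism guarantees $(\log n)^{1-o(1)}\cdot R^*$.*

We do not settle whether prices can efficiently approximate the best *pricing* within a constant for regular marginals. Our results also raise a new question.

**Open Question 1.4.** *Does some polynomial-time mechanism guarantee $\Omega(R^*)$ for all marginals?*

### 1.1 Comparison with Lotteries in the Bayesian Setting

With independent values, efficiently computable prices are within a constant factor of the optimal lottery mechanism [5, 6]. With a known correlated prior, lotteries can earn unboundedly more than prices [3, 14]. If that prior is listed explicitly, the optimal lottery mechanism solves a linear program with one lottery per buyer type [3]. Likewise, for an explicit correlated prior in a single-item auction, the optimal randomized auction is easy to compute [7] while the optimal deterministic one is hard [19].

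These algorithms optimize over all mechanisms on a short list of types. Here the marginals permit exponentially many types, and the mechanism must handle all of them. We therefore need a succinct convex family of mechanisms that competes with every pricing.

### 1.2 Other Related Work

Bei et al. [2] study correlation-robust single-item auctions. Guan and Mišić [13] study randomization over price vectors under uncertain demand models.

Our relaxation is a variant of the theta function of Lovász [18], which is computable although it lies between two NP-hard graph parameters. Competing with a hard class by working in a semidefinite superclass is familiar from improper learning [15]. The idea of obtaining truthfulness by optimizing exactly over a convex relaxation is due to Lavi and Swamy [17] and Dughmi, Roughgarden and Yan [8]. Those works concern welfare and rely on a rounding algorithm, which the hardness result rules out here. Our coupling in Section 3 is a variant of the adversary of [1], which minimizes the probability of high payments at all price levels simultaneously.

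## 2 Preliminaries

### 2.1 Model

**Problem instance.** There are $n\ge2$ items, and the buyer has values $v\in\mathbb R^n_{\ge0}$. An instance consists of marginals $F_1,\dots,F_n$, and a joint distribution with these marginals is *compatible*. We write
$$S_i(x)=\Pr[v_i\ge x],\qquad \mathrm{Mye}_i=\sup_x xS_i(x),\qquad \mathrm{SRev}=\sum_i\mathrm{Mye}_i .$$
In algorithmic statements the marginals are *explicit*, meaning finite lists of rational value–probability pairs.

**Pricings.** Under a pricing $p\in[0,\infty]^n$, the buyer takes an item maximizing $v_i-p_i$, or nothing if all utilities are negative. Our bounds hold for any tie-breaking rule. Let $R(p)$ be the infimum of the expected payment over compatible distributions, and let $R^*=\sup_pR(p)$.

**Mechanisms.** A mechanism $\mathcal M$ maps a report $v$ to a payment $P(v)\ge0$ and a lottery $q(v)\in\mathbb R^n_{\ge0}$ with $\sum_iq_i(v)\le1$. It is *truthful* if, for all $v,v'\in\mathbb R^n_{\ge0}$,
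$$v\cdot q(v)-P(v)\ \ge\ \max\{0,\ v\cdot q(v')-P(v')\}.$$
Its guarantee $R(\mathcal M)$ is the infimum of $\mathbb E[P(v)]$ over compatible distributions. It is *efficient* if $q(v)$ and $P(v)$ are computed exactly, in polynomial time, from the marginals and a rational report.

### 2.2 Precision and Benchmarks

**Definition 2.1.** An instance is *$\Gamma$-separated* if any two distinct positive numbers in the union of the supports differ by a factor of at least $\Gamma$.

Values with $d$ significant decimal digits are $(1+10^{-d})$-separated. The hard instances of [1, Section 4] are $2^n$-separated.

**Definition 2.2.** The benchmark $R^*_\varepsilon$ is defined like $R^*$, except that after $v$ is drawn, the adversary may replace each $v_i$ by any number in $[v_i/(1+\varepsilon),v_i]$. Thus $R^*_0=R^*$.

## 3 The Adversary's Coupling, and an Upper Bound on Pricing Revenue

In this section we bound the revenue of every pricing by an expression with only pairwise interactions. The marginals are arbitrary.

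**Definition 3.1.** A *ladder* is a finite sequence of *rungs* $(i_k,x_k)$, where the items $i_k$ are distinct, $x_k>0$ lies in the support of $F_{i_k}$, and $x_{k+1}\ge2x_k$. For $\gamma\in[1,2]$, let $B_\gamma$ be the supremum over ladders of
$$\sum_kx_k\Big(S_{i_k}(x_k)-\sum_{k'<k}S_{i_{k'}}(x_k/\gamma)\Big).$$

**Theorem 3.2.** *For $\varepsilon\in[0,1]$, we have $R^*_\varepsilon\le4B_{1+\varepsilon}$ and $R^*\le8B_{1+\varepsilon}+2\varepsilon\,\mathrm{SRev}$.*

Fix $\gamma=1+\varepsilon$ and a pricing with $p_1\le\dots\le p_n$. For $x\in(0,\infty]$ put
$$T_i(x)=S_i(\max\{x,p_i\}),\qquad T(x)=\max_iT_i(x).$$
The adversary designates a *leader*, an item whose value is nearly the highest among the items worth their price. He makes the leader as cheap as he can.

**Lemma 3.3.** *There are a compatible random vector $v$ and a random leader $\ell\in[n]\cup\{\bot\}$, where $p_\bot=0$, such that:*

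1. *Almost surely, if $v_i\ge p_i>0$, then $\ell\ne\bot$ and $v_i\le\gamma v_\ell$.*
2. *For every $s>0$, $\ \Pr[p_\ell\ge s]=\sup_{x\in(0,\infty]}\big(T(x)-\sum_{j:p_j<s}T_j(x/\gamma)\big)$.*

*Proof.* Let $m=\sup_xT(x)\le1$. For $A\subseteq[n]$ define
$$h(A,x)=m-T(x)+\sum_{j\in A}T_j(x/\gamma),\qquad r(A)=\inf_{x\in(0,\infty]}h(A,x).$$
The function $r$ is nondecreasing, with $r(\emptyset)=0$ and $r([n])=m$. Each $T_j$ is nonincreasing, so for $x\le x'$,
$$h(A\cap A',x)+h(A\cup A',x')\le h(A,x)+h(A',x').$$
Hence $r$ is submodular. Take the greedy vector $w_j=r([j])-r([j-1])\ge0$ of Edmonds [9]. Its entries sum to $m$, and submodularity gives $\sum_{j\in A}w_j\le r(A)$ for all $A$.

Let $\ell=j$ with probability $w_j$, and let $\ell=\bot$ otherwise. Given $\ell=j$, draw $v_j$ from the top $w_j$ of the mass of $F_j$. Put $U=\gamma v_\ell$, with $U=0$ if $\ell=\bot$. For $x>0$ and $A=\{j:T_j(x/\gamma)<w_j\}$,
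$$\Pr[U\ge x]\ \ge\ \sum_j\min\{w_j,T_j(x/\gamma)\}\ \ge\ m-r(A)+\sum_{j\in A}T_j(x/\gamma)\ \ge\ T(x).$$

It remains to define $v_i$ on the event $\{\ell\ne i\}$. There we use the bottom $1-w_i$ of the mass of $F_i$, coupled monotonically with $U$. Let $\tilde v_i=v_i\mathbf 1[v_i\ge p_i]$. For every $x>0$,
$$\Pr[\tilde v_i\ge x,\ \ell\ne i]=(T_i(x)-w_i)_+\le\Pr[U\ge x,\ \ell\ne i].$$
The monotone coupling therefore has $\tilde v_i\le U$, which proves (1). Finally, $\Pr[p_\ell\ge s]=m-r(\{j:p_j<s\})$, which is (2). ∎

**Lemma 3.4.** $\mathbb E[p_\ell]\le4B_\gamma$.

*Proof.* Let $\mu_k=\Pr[p_\ell\ge2^k]$, so that $\mathbb E[p_\ell]\le\sum_{k\in\mathbb Z}2^k\mu_k$. Fix $\eta\in(0,1)$ and restrict attention to any finite set of indices with $\mu_k>0$. For each such $k$, Lemma 3.3 provides $(i_k,x_k)$ with
$$T_{i_k}(x_k)-\sum_{j:p_j<2^k}T_j(x_k/\gamma)\ \ge\ \eta\mu_k>0. \tag{1}$$
Positivity forces $p_{i_k}\ge2^k$. Raise $x_k$ to the least support point of $F_{i_k}$ that is at least $\max\{x_k,p_{i_k}\}$. This preserves (1), and now $2^k\le p_{i_k}\le x_k$.

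Give the interval $[2^k,2x_k)$ the fractional weight $2^k/(4x_k)$. The intervals containing a point $\xi$ have total fractional weight at most $\sum_{2^k\le\xi}2^k/(2\xi)\le1$. Interval matrices are totally unimodular, so some set $I$ of indices with pairwise disjoint intervals satisfies
$$\sum_{k\in I}x_k\mu_k\ \ge\ \sum_k\frac{2^k}{4x_k}\,x_k\mu_k=\frac14\sum_k2^k\mu_k .$$

For $k'<k$ in $I$, disjointness gives $2p_{i_{k'}}\le2x_{k'}\le2^k\le p_{i_k}\le x_k$. Thus the pairs indexed by $I$ form a ladder. Moreover, $i_{k'}$ appears in the sum in (1), and $T_{i_{k'}}(x_k/\gamma)=S_{i_{k'}}(x_k/\gamma)$ because $\gamma\le2$. Hence $B_\gamma\ge\eta\sum_{k\in I}x_k\mu_k$. Let $\eta\to1$ and exhaust the indices. ∎

*Proof of Theorem 3.2.* Use the coupling of Lemma 3.3. For the first bound, the adversary divides every value except the leader's by $\gamma$. Any item bought at a positive price is then worth at most $v_\ell$, so it costs at most $p_\ell$. Apply Lemma 3.4.

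For the second bound, assume $\varepsilon>0$ and leave the values unchanged. If item $i$ is bought at a positive price, then $p_i-p_\ell\le v_i-v_\ell\le\varepsilon v_i$. So either $p_i\le2p_\ell$ or $v_i\ge p_i/(2\varepsilon)$. Sales of the first kind contribute at most $8B_\gamma$. Sales of the second kind contribute at most $\sum_ip_iS_i(p_i/(2\varepsilon))\le2\varepsilon\,\mathrm{SRev}$. ∎

## 4 An Efficient Lottery Mechanism

In this section we prove our main result.

**Theorem 4.1.** *For explicit marginals and rational $\varepsilon\in(0,1]$, there is an efficient truthful mechanism $\mathcal M$, with running time polynomial also in $1/\varepsilon$, such that*
$$R(\mathcal M)\ \ge\ \Omega\!\left(\frac{\varepsilon^3}{\log n}\right)\cdot\max\{R^*_\varepsilon,\ R^*-2\varepsilon\,\mathrm{SRev}\}.$$
*If the instance is $(1+\varepsilon)$-separated, then $R(\mathcal M)\ge\Omega(\varepsilon^3/\log n)\cdot R^*$. If it is $n^2$-separated, an efficient truthful mechanism guarantees $R^*/192$.*

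**Corollary 4.2.** *For all explicit marginals, an efficient truthful mechanism guarantees $R^*/O(n^{3/4}\log^{1/4}n)$.*

### 4.1 Construction and Proof Outline

**The relaxation.** An *offer* $a=(i,x)$ consists of an item and a positive point of its support. We write $x_a=x$ and $v_a=v_i$. Fix a total order $\prec$ on the offers along which $x_a$ is nondecreasing.

A vector $z$ and a symmetric matrix $Z$, both indexed by offers, form a *feasible pair* if:

- **(F1)** $Z-zz^{\mathsf T}$ is positive semidefinite;
- **(F2)** $0\le Z_{ab}\le z_b$ for all $a,b$;
- **(F3)** $\sum_{a\prec b}x_aZ_{ab}\le x_bz_b$ for all $b$;
- **(F4)** $\sum_az_a\le n$.

Every ladder gives a feasible pair, with $z$ its indicator vector and $Z=zz^{\mathsf T}$. For a parameter $\Lambda>1$, define
$$g(v)=\sum_ax_a\Big(z_a\mathbf 1[v_a\ge x_a]-\sum_{b\prec a}Z_{ab}\mathbf 1[v_b>x_a/\Lambda^2]\Big).$$
Each indicator involves a single item. Therefore $\mathbb E[g(v)]$ is the same under every compatible distribution, and it is linear in $(z,Z)$. Let $\mathrm{SDP}_\Lambda$ be its maximum over feasible pairs.

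The heart of the proof is that a truthful mechanism can collect a fixed fraction of $g(v)$ from every type $v$.

**Theorem 4.3** (Implementation). *Let $\Lambda>1$ be rational and let $(z,Z)$ be a rational feasible pair. Put*
$$\kappa=\frac{1-1/\Lambda}{2},\qquad L=1+\frac{\lceil\log_\Lambda n\rceil}{2\kappa}.$$
*There is a truthful mechanism with $P(v)\ge\frac{\kappa}{2L}\,g(v)$ for every $v$. It can be evaluated exactly in time polynomial in $1/\kappa$ and in the bit length of the data and the report.*

**Quadratic mechanisms.** Discard the offers with $z_a=0$, whose rows vanish by (F2). For any $\kappa\in(0,\frac12]$, define
$$W(v,y)=\sum_av_az_ay_a-\frac\kappa2\sum_{a,b}\min\{v_a,v_b\}\,Z_{ab}\,y_ay_b .$$
Informally, offer $a$ is a share of size $z_a$, of which the buyer uses a fraction $y_a$. Two shares overlap by $Z_{ab}$, and the overlap is deducted from the less valuable one, as in the second Bonferroni inequality.

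The buyer purchases a fraction $t_a$ of each offer and uses her purchases in *layers* $y^0,\dots,y^J$. Let $Q$ be a polytope of tuples $(t,y^0,\dots,y^J)$ with $0\le y^j\le t\le1$. We require that $Q$ contains $0$ and is closed under lowering any coordinate $y^j_a$ toward zero. Given a scaling factor $L$, the *quadratic mechanism* acts as follows on report $v$.

1. Compute a maximizer over $Q$ of
$$\Phi(v;t,y)=\sum_{j=0}^JW(v,y^j)-\kappa\sum_ax_az_at_a .$$
Set $y^j_a=0$ whenever $v_a=0$, which does not change $\Phi$.
2. Sort the offers by decreasing $v_a$, breaking ties by $\prec$. Write $b\to a$ if $b$ comes before $a$, and let
$$q^j_a=y^j_a\Big(z_a-\kappa\sum_{b\to a}Z_{ab}y^j_b-\frac\kappa2Z_{aa}y^j_a\Big).$$
3. For each offer $a$, allocate its item with probability $\frac1L\sum_jq^j_a$. Charge $P(v)=\frac\kappa L\sum_ax_az_at_a$.

The matrix $(\min\{v_a,v_b\})_{a,b}$ is the Gram matrix of the indicators of the intervals $[0,v_a]$. Its entrywise product with $Z$ is therefore positive semidefinite, and $\Phi$ is concave in $(t,y)$. A concave quadratic function with rational coefficients can be maximized exactly over a rational polytope in polynomial time [16]. When computation is not at issue, we select the maximizer of least norm.

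We first show that quadratic mechanisms are truthful. We then analyze a single layer, which gives a weaker payment bound, and finally use many layers to obtain Theorem 4.3.

### 4.2 Proof

**Lemma 4.4.** *Suppose that $\sum_j\min\{z\cdot y^j,\frac1{2\kappa}\}\le L$ throughout $Q$. Then the quadratic mechanism outputs a valid lottery and is truthful.*

*Proof.* If $y^j_a>0$, then $v_a>0$, and lowering $y^j_a$ cannot increase $\Phi$. Hence
$$v_az_a\ \ge\ \kappa\sum_b\min\{v_a,v_b\}Z_{ab}y^j_b\ \ge\ \kappa v_a\Big(\sum_{b\to a}Z_{ab}y^j_b+Z_{aa}y^j_a\Big),$$
so $q^j_a\ge0$. With $\sigma=z\cdot y^j$, condition (F1) gives
$$\sum_aq^j_a=\sigma-\frac\kappa2(y^j)^{\mathsf T}Zy^j\le\sigma-\frac\kappa2\sigma^2\le\min\Big\{\sigma,\frac1{2\kappa}\Big\}.$$
The allocation probabilities therefore sum to at most $1$.

Now let a buyer of type $u$ report $v$. In $\sum_au_aq^j_a$, a pair $b\to a$ contributes $-\kappa u_aZ_{ab}y^j_ay^j_b$, and $u_a\ge\min\{u_a,u_b\}$. Thus $\sum_au_aq^j_a\le W(u,y^j)$, with equality when $v=u$. Her utility is consequently at most $\frac1L\max_Q\Phi(u;\cdot)$, and a truthful report attains this bound. The bound is nonnegative because $0\in Q$. ∎

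The next lemma shows that losing a sale to a more expensive offer costs little.

**Lemma 4.5.** *Suppose that numbers $h_a$ satisfy*
$$z_at_a+\sum_{b\succ a}Z_{ab}t_b\ \ge\ h_a\qquad\text{for every offer }a. \tag{2}$$
*Then $P(v)\ge\frac\kappa{2L}\sum_ax_ah_a$.*

*Proof.* Multiply (2) by $x_a$ and sum over $a$. By (F3), the left side is at most $2\sum_ax_az_at_a$. ∎

**Warm-up: one layer.** Take $J=0$, $\kappa=\frac12$, $L=1$ and $Q=\{0\le y\le t\le1\}$. This mechanism is truthful by Lemma 4.4.

**Proposition 4.6.** *The one-layer mechanism satisfies*
$$P(v)\ \ge\ \frac14\sum_a\mathbf 1[v_a\ge x_a]\Big(x_az_a-\sum_{b\prec a}Z_{ab}\min\{x_a,v_b\}\Big).$$

*Proof.* We verify (2) for $h_a=\mathbf 1[v_a\ge x_a]\big(z_a-\sum_{b\prec a}Z_{ab}\min\{1,v_b/x_a\}\big)$. It is immediate if $t_a=1$ or $v_a<x_a$. Otherwise, raising $t_a$ and $y_a$ together is feasible and cannot increase $\Phi$, so
$$\Big(v_a-\frac{x_a}2\Big)z_a\le\frac12\sum_b\min\{v_a,v_b\}Z_{ab}y_b .$$
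Since $v_a\ge x_a$, this implies $z_a\le\sum_b\min\{1,v_b/x_a\}Z_{ab}y_b$. Now use $Z_{aa}y_a\le z_at_a$, together with $y_b\le t_b$ for $b\succ a$ and $y_b\le1$ for $b\prec a$. ∎

This bound charges for every cheap offer of positive value, whereas $g$ charges only for values above $x_a/\Lambda^2$. Many moderately valued items could therefore wipe it out. To exclude them, we make the layers compete for a budget. The budget's shadow price acts as a different reserve in each layer, and one of these reserves separates the moderate values from $x_a$.

*Proof of Theorem 4.3.* Let $J$ be the least positive integer with $\Lambda^J>n/\min_az_a$. It is polynomially bounded because $\ln\Lambda\ge2\kappa$. Let $Q$ consist of the tuples with $0\le y^j\le t\le1$ that satisfy the budget constraint
$$\sum_{j=0}^J\Lambda^j\,(z\cdot y^j)\ \le\ z\cdot t. \tag{3}$$
By (F4), the right side is at most $n$. The layers $j\ge\lceil\log_\Lambda n\rceil$ therefore have $\sum_jz\cdot y^j\le1$ in total. So Lemma 4.4 applies with the stated $L$, and the mechanism is truthful. The running time follows from [16].

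Fix a report $v$ and the chosen maximizer $(t,y)$. The objective is concave and the constraints are linear, so (3) has a Lagrange multiplier $\lambda\ge0$. Put $\tau_j=\lambda\Lambda^j$. Then $(t,y)$ maximizes
$$\Phi(v;t,y)+\lambda\,z\cdot t-\sum_j\tau_j\,z\cdot y^j \tag{4}$$
subject only to $0\le y^j\le t\le1$.

First, $\tau_j$ acts as a reserve in layer $j$:
$$y^j_b>0\quad\Longrightarrow\quad v_b>\tau_j. \tag{5}$$
Indeed, lowering $y^j_b$ cannot increase (4), so $(v_b-\tau_j)z_b\ge\kappa v_bZ_{bb}y^j_b$. The right side is positive, since $v_b>0$ and $Z_{bb}\ge z_b^2>0$.

By Lemma 4.5, it suffices to verify (2) for
$$h_a=z_a\mathbf 1[v_a\ge x_a]-\sum_{b\prec a}Z_{ab}\mathbf 1[v_b>x_a/\Lambda^2].$$
This is immediate unless $t_a<1$ and $v_a\ge x_a$, so assume both. Let $j$ be the first layer with $\tau_j\ge x_a/\Lambda^2$, or let $j=J$ if there is none. Either $j=0$ or $\tau_{j-1}<x_a/\Lambda^2$, and in both cases
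$$\tau_j-\lambda\ \le\ x_a/\Lambda=(1-2\kappa)x_a .$$
Raising $t_a$ and $y^j_a$ together cannot increase (4). Therefore
$$\kappa\sum_b\min\{v_a,v_b\}Z_{ab}y^j_b\ \ge\ \big(v_a-\kappa x_a-(\tau_j-\lambda)\big)z_a\ \ge\ \kappa v_az_a ,$$
which implies
$$z_a\ \le\ \sum_bZ_{ab}\,y^j_b. \tag{6}$$

If $j=J$, then (F2) and (3) bound the right side of (6) by $z\cdot y^J\le n/\Lambda^J<z_a$, a contradiction. Hence $j<J$, and so $\tau_j\ge x_a/\Lambda^2$. By (5), we have $y^j_b\le\mathbf 1[v_b>x_a/\Lambda^2]$ for every $b$. In (6), use this bound for $b\prec a$, use $y^j_b\le t_b$ for $b\succ a$, and use $Z_{aa}y^j_a\le z_at_a$. The result is (2). ∎

The following routine lemma is proved in Appendix A.

**Lemma 4.7.** *A rational feasible pair with $\mathbb E[g(v)]\ge\frac12\mathrm{SDP}_\Lambda$ can be computed from explicit marginals in polynomial time.*

*Proof of Theorem 4.1.* Lemma 4.7 and Theorem 4.3 give an efficient truthful mechanism with
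$$R(\mathcal M)\ \ge\ \frac\kappa{2L}\,\mathbb E[g(v)]\ \ge\ \frac\kappa{4L}\,\mathrm{SDP}_\Lambda .$$
Take $\Lambda=1+\varepsilon/3$. Then $\kappa\ge\varepsilon/8$ and $L=O(\varepsilon^{-2}\log n)$. Since $\Lambda^2\le1+\varepsilon$, evaluating the objective on ladders gives $\mathrm{SDP}_\Lambda\ge B_{1+\varepsilon}$. The first claim now follows from Theorem 3.2.

If the instance is $\Lambda^2$-separated, then $v_b>x_a/\Lambda^2$ is equivalent to $v_b\ge x_a$ on the supports. Hence $\mathrm{SDP}_\Lambda\ge B_1\ge R^*/4$, which gives the second claim. For the third, take $\Lambda=n$, so that $\kappa\ge\frac14$ and $L\le3$. ∎

*Proof of Corollary 4.2.* Take $\varepsilon=\Theta((\log n/n)^{1/4})$. Compare the computable guarantee $\frac\kappa{2L}\mathbb E[g(v)]$ with $\max_i\mathrm{Mye}_i$, which is guaranteed by selling a single item. Run the mechanism with the larger guarantee, and call that guarantee $\rho$. By Theorem 3.2,
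$$R^*\le8B_{1+\varepsilon}+2\varepsilon\,\mathrm{SRev}\le O(\varepsilon^{-3}\log n+\varepsilon n)\,\rho .\qquad∎$$

## 5 Regular Marginals

A distribution with density $f$ and survival function $S$ is *regular* if its virtual value $x-S(x)/f(x)$ is nondecreasing on the support. In this section we use the one-layer mechanism to separate lotteries from prices for such marginals.

**Theorem 5.1.** *For infinitely many $n$, there are atomless regular marginals and a truthful mechanism $\mathcal M$ with $R(\mathcal M)\ge(\log n)^{1-o(1)}R^*$.*

We need graphs whose semidefinite value far exceeds their independence number $\alpha(G)$. Appendix A derives the following from a theorem of Feige [10].

**Lemma 5.2.** *For infinitely many $D$, there are a graph $G$ on $[D]$, a number $\zeta\in(0,1]$ with $\zeta D/\alpha(G)\ge D^{1-o(1)}$, and a symmetric matrix $Y$ with entries in $[0,\zeta]$, such that $Y$ vanishes on the edges of $G$ and $Y-\zeta^2\mathbf 1\mathbf 1^{\mathsf T}$ is positive semidefinite.*

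Each vertex becomes a class of items with total monopoly revenue $1$. The tails of a class are heavy enough to cannibalize its later neighbors, and too light to disturb the other classes.

**Example 5.3.** Let $D$ be large, let $K=D^4$, and let $w_c=K^{-c}$. Class $c\in[D]$ has $K^c$ items, and the items are numbered class by class. Thus $K^D\le n\le2K^D$. Let $X=16n$ and $x_j=X^j$. Let $\xi_c=2x_j$, where $j$ is the last item of class $c$.

For $c\le d\le D$, let $\nu(c,d)$ be the least neighbor of $c$ that exceeds $d$, or $D+1$ if there is none. Put $\theta_{c,d}=Dw_{\nu(c,d)}/K^c$. The marginal of item $j$ in class $c$ is given by
$$\frac1{S_j(x)}=\max\Big\{1,\ \frac x{w_c},\ \frac{x-x_j}{\theta_{c,c}},\ \max_{c<d\le D}\frac{x-\xi_d}{\theta_{c,d}}\Big\}.$$

The function $H=1/S_j$ is convex and piecewise linear. The virtual value $x-H/H'$ is constant on each piece of the support and jumps upward at each kink, so the marginal is regular. The formula gives three properties.

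- **(P1)** $xS_j(x)\le w_c$, with equality at $x=x_j$.
- **(P2)** $xS_j(x)\le2\theta_{c,c}$ for $x\ge2x_j$. Also, $xS_j(x)\le2\theta_{c,d}$ for $d\ge c$ and $x\ge2\xi_d$.
- **(P3)** If $d>c$ is a neighbor of $c$, then $xS_j(x)\ge Dw_d/K^c$ for $1\le x\le\xi_d$.

For (P3), note that $1$, $w_c$ and all $\theta_{c,d'}$ with $d'<d$ are at least $Dw_d/K^c$, while the terms with $d'\ge d$ are nonpositive.

**Lemma 5.4.** *In Example 5.3, $R^*\le16\,\alpha(G)$.*

*Proof.* By Theorem 3.2, it suffices to show $B_1\le\alpha(G)+3$. Deleting a rung whose term is nonpositive cannot decrease a ladder's value, so consider a ladder whose terms are all positive. Take a rung $(j,x)$ of class $c$, and let $j_0$ be the first item of that class. Call the rung *late* if $x\ge2x_j$, *early* if $x\le x_{j_0}$, and *timely* otherwise.

By (P2), the late rungs contribute at most $\sum_c2K^c\theta_{c,c}\le\sum_c2Dw_{c+1}\le1$.

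All items of a class have the same survival function up to $x_{j_0}$. A second early rung in a class would thus have a nonpositive term. So the early rungs contribute at most $\sum_cw_c\le1$.

Call class $c$ *heavy* if it has at least $K^c/D$ timely rungs. By (P1), the timely rungs of a class contribute at most $1$ if it is heavy and at most $1/D$ otherwise. Suppose that $c$ is heavy and $d>c$ is a neighbor of $c$. The timely rungs of $c$ precede those of $d$, so by (P3) any timely rung of $d$ would have term at most
$$w_d-\frac{K^c}D\cdot\frac{Dw_d}{K^c}=0 .$$
The heavy classes therefore form an independent set, and the timely rungs contribute at most $\alpha(G)+1$. ∎

**Lemma 5.5.** *In Example 5.3, a truthful mechanism guarantees $\zeta D/8$.*

*Proof.* Use only the offers $(j,x_j)$. Set $z_j=\zeta$, and set $Z_{jj'}=Y_{cc'}$ when $j$ and $j'$ lie in classes $c$ and $c'$. This pair is feasible. We run the one-layer mechanism.

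Fix $j$ in class $c$, and $j'<j$ in class $c'$ with $Z_{jj'}>0$. We claim that
$$uS_{j'}(u)\le\frac{2Dw_c}{K^{c'+1}}\qquad\text{for all }u\ge4x_{j-1}.$$
If $c'=c$, this is the first part of (P2). Otherwise $c'$ is not adjacent to $c$, so $\nu(c',c-1)>c$, and the second part of (P2) applies with $d=c-1$.

Under any compatible distribution, it follows that
$$\mathbb E\big[\mathbf 1[v_j\ge x_j]\min\{x_j,v_{j'}\}\big]\le4x_{j-1}S_j(x_j)+\int_{4x_{j-1}}^{x_j}S_{j'}(u)\,du\le w_c\Big(\frac4X+\frac{2D\ln X}{K^{c'+1}}\Big).$$
The sum of these bounds over $j'$ is at most $w_c(\frac14+2D^{-2}\ln X)$. Since $\ln X=O(D\log D)$, this is at most $w_c/2$ for large $D$. By Proposition 4.6 and (P1), each item of class $c$ contributes at least $\zeta w_c/8$ to the expected payment. Summing over the items gives $\zeta D/8$. ∎

*Proof of Theorem 5.1.* The two lemmas give a ratio of at least $\zeta D/(128\,\alpha(G))\ge D^{1-o(1)}$, and $D=\Theta(\log n/\log\log n)$. ∎

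## A Proofs Omitted from Sections 4 and 5

*Proof of Lemma 4.7.* Let $N$ be the number of offers. We may assume $N\ge1$, since otherwise all values are zero. The feasible pairs form a convex set with a polynomial-time separation oracle. All coordinates lie in $[0,1]$, because $z_a^2\le Z_{aa}\le z_a$.

Let $\delta=1/(4N)$, and consider the point with $z_a=\delta$, $Z_{aa}=\delta/2$ and $Z_{ab}=\delta^2$ for $a\ne b$. There $Z-zz^{\mathsf T}\succeq\frac\delta4I$. After dividing (F3) by $x_b$, every linear constraint has coefficients in $[-1,1]$ and slack at least $\delta^2$. So the feasible set contains a ball of radius $1/\mathrm{poly}(N)$ around this point.

For such a set, the ellipsoid method [12] finds a rational point that is nearly feasible and nearly optimal. Mixing it with the center of the ball gives an exactly feasible point within any additive error $\eta$ of the optimum, in time polynomial in the input size and $\log(1/\eta)$. Take $\eta=\frac12\max_i\mathrm{Mye}_i$. One-rung ladders show that $\eta\le\frac12\mathrm{SDP}_\Lambda$. ∎

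*Proof of Lemma 5.2.* Feige [10] proved that for some constant $C$ and infinitely many $D_0$, a graph $G_0$ on $D_0$ vertices satisfies
$$\vartheta(G_0)>\alpha(G_0)\,D_0/2^{C\sqrt{\log D_0}}.$$
By [18], there are unit vectors $e$ and $u_c$, with $u_c\perp u_d$ for adjacent $c,d$, such that $\sum_c\langle e,u_c\rangle^2=\vartheta(G_0)$.

Let $\beta=\vartheta(G_0)/(2D_0)$. At least $\vartheta(G_0)/2$ vertices have $\langle e,u_c\rangle^2\ge\beta$. Let $G$ be the subgraph they induce, and let $D$ be their number. Rotate each of their vectors toward its own new coordinate until $\langle e,u_c\rangle^2=\beta$. This preserves orthogonality on edges.

Put $\zeta=\beta^2$ and $Y_{cd}=\beta^2\langle u_c,u_d\rangle^2$. The entries of $Y$ lie in $[0,\zeta]$ and vanish on edges. The Gram matrix of $e\otimes e$ and the vectors $\beta\,u_c\otimes u_c$ is
$$\begin{pmatrix}1&\zeta\mathbf 1^{\mathsf T}\\ \zeta\mathbf 1&Y\end{pmatrix},$$
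so its Schur complement $Y-\zeta^2\mathbf 1\mathbf 1^{\mathsf T}$ is positive semidefinite. Finally, $\beta=D_0^{-o(1)}$ and $\alpha(G)\le\alpha(G_0)$. Hence
$$\frac{\zeta D}{\alpha(G)}\ \ge\ \frac{\beta^2\,\vartheta(G_0)}{2\alpha(G_0)}\ \ge\ D_0^{1-o(1)}\ \ge\ D^{1-o(1)}.\qquad∎$$
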